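\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\medskip}

\newcommand{\lcol}{\textsc{List 3-Coloring}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Live}{\mathsf{Live}}
\renewcommand{\phi}{\varphi}

\title{A short proof that List 3-Coloring is quasipolynomial\\ in tame classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

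\begin{document}
\maketitle

\begin{abstract}
A graph class is \emph{tame} if its members have polynomially many minimal separators, and \emph{quasitame} if they have quasipolynomially many.
Rz\k{a}\.zewski recently proved that \lcol has a quasipolynomial-time algorithm on every quasitame class, with running time $n^{\Oh(\log^5 n)}$ on tame classes.

We give a short proof of this theorem, which also lowers the running time on tame classes to $n^{\Oh(\log^3 n)}$.
The only result used without proof is that minimal separators can be listed efficiently.
\end{abstract}

\tableofcontents

\section{Introduction}

Many graph classes owe their good algorithmic behavior to having few minimal separators.
A class is \emph{tame} if its $n$-vertex members have $n^{\Oh(1)}$ minimal separators, and \emph{quasitame} if they have $2^{\Oh(\log^a n)}$ of them for some constant $a$; see~\cite{MP,GL}.
Weakly chordal graphs~\cite{BT01} and circle graphs~\cite{KKW} are two examples of tame classes.
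On any tame class, the potential maximal cliques of Bouchitt\'e and Todinca~\cite{BT01,BT02} yield polynomial-time algorithms for \textsc{Max Weight Independent Set} and a large family of its relatives~\cite{FTV}.

Coloring is less well understood.
An instance of \lcol consists of a graph $G$ and a list $L(v) \subseteq \{1,2,3\}$ for each vertex $v$, and the task is to decide if $G$ can be properly colored with each vertex taking a color from its list.
No polynomial-time algorithm is known even for circle graphs, where \textsc{4-Coloring} is \textsf{NP}-hard~\cite{Unger}.
Ajaykrishnan E~S, Ganian, Lokshtanov, and Surianarayanan~\cite{ESGLS} solved \lcol on circle graphs in time $n^{\Oh(\log n)}$.
Quasipolynomial-time solvability has since been extended in two directions: to outerstring graphs by Bieli\'nski et al.~\cite{BDPRZ}, and to all quasitame classes by Rz\k{a}\.zewski~\cite{Rz}, whose bound for tame classes is $n^{\Oh(\log^5 n)}$.

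The algorithm of~\cite{Rz} first collects logarithmically many balanced separators, each dominated by a small set, such that no vertex lies in all of them.
This takes a branching procedure on heavy vertices, controlled by a potential with exponential weights, and a greedy selection of pairwise anticomplete dominating sets.
A second branching procedure makes the separators pairwise non-crossing, and a theorem of Gartland and Lokshtanov~\cite{GL} on non-crossing families finishes the argument.

We show that a single dominated separator is enough.
The weights, the potential, the greedy selection, and the non-crossing theorem are then no longer needed, and the algorithm becomes faster.

\begin{theorem}\label{thm:main}
On every quasitame class, \lcol has a quasipolynomial-time algorithm.
On every tame class, $n$-vertex instances can be solved in time $n^{\Oh(\log^3 n)}$.
\end{theorem}

\paragraph{Technical overview.}
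Suppose that $G$ has $n$ vertices and fewer than $2^k$ minimal separators, and fix an unknown proper $3$-coloring.
Every vertex starts with three candidate colors, and is \emph{live} while it has at least two.
A \emph{move} deletes one color from all live vertices of a set, which is typically a minimal separator.
We prove that after $\Oh(k \log n)$ well-chosen moves, all consistent with the coloring, the live vertices induce no component on more than $n/2$ vertices.
The algorithm simply tries all sequences of this length and recurses on the components.

Call a vertex \emph{removable} if $\Oh(\log n)$ moves can detach it from the large live component.
The proof has three steps.
\begin{enumerate}
\item If the common neighbors of two nonadjacent vertices all have the same color, then $\Oh(\log n)$ moves destroy all live paths between the two.
There is at most one large component, so one of the two vertices is removable.
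\item Hence any two non-removable vertices of the same color have common neighbors of both other colors.
This is so restrictive that twelve moves determine the colors of \emph{all} non-removable vertices.
\item Now every live vertex is removable.
Some $2k+1$ live vertices dominate a balanced separator of the live graph, and we detach them one by one.
\end{enumerate}

\paragraph{Origins of the ideas.}
The plan of coloring a balanced separator and recursing follows~\cite{Rz}.
So does the method behind Theorem~\ref{thm:cut}: lengthen paths by deleting each color from a separator that avoids it, and alternate this with a halving step.
Our version needs only connected terminals and halves already at distance $4$.
This dispenses with the interface graphs, the unions of minimal separators, and the passage to distance $5$ used in~\cite[Section~3]{Rz}.
The dominated separators of the third step are due to Gartland and Lokshtanov~\cite{GL}, and we include a proof.
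The main new ingredient is the notion of a removable vertex together with the second step.
The extremal pair in that step (Lemma~\ref{lem:cover}) was inspired by the way Bouchitt\'e and Todinca~\cite{BT02} describe a potential maximal clique through an active pair of its vertices.

\section{Preliminaries}

Logarithms have base $2$, and the colors are $1,2,3$.

\paragraph{Graph theory.}
We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X] = X \cup N(X)$.
These refer to $G$ unless a subscript names another graph.
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph, and components are regarded as vertex sets.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
A \emph{common neighbor} of $A$ and $B$ is a vertex of $N(A) \cap N(B)$.
An \emph{$A$-$B$-path} goes from $A$ to $B$ and has no internal vertex in $A \cup B$.
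The least number of edges of such a path in a graph $H$ is $\dist_H(A,B)$, which may be $\infty$.

\paragraph{Minimal separators.}
A set \emph{separates} $A$ from $B$ if it avoids $A \cup B$ and meets every $A$-$B$-path; it then contains all common neighbors of $A$ and $B$.
A \emph{minimal separator} is a set that, for some two vertices, is inclusion-minimal among the sets separating them.
Let $\mu(G)$ count the minimal separators of $G$.
We need two standard facts.

\begin{observation}\label{obs:sep}
If $Y$ separates two connected sets $A$ and $B$, then so does some minimal separator $S \subseteq Y$.
Moreover, $\mu(G') \leq \mu(G)$ for every induced subgraph $G'$ of $G$.
\end{observation}
\begin{proof}
Pick $a \in A$ and $b \in B$, and let $S$ be a minimal subset of $Y$ separating $a$ from $b$.
As $A$ and $B$ are connected and avoid $S$, it separates $A$ from $B$.
Next, let $S'$ be a minimal set separating two vertices in $G'$, and let $S$ be a minimal subset of $S' \cup (V(G) \setminus V(G'))$ separating them in $G$.
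Then $S \cap V(G')$ is a subset of $S'$ separating them in $G'$, so it equals $S'$.
Thus different sets $S'$ give different sets $S$.
\end{proof}

\begin{theorem}[Berry, Bordat, Cogis~\cite{BBC}]\label{thm:bbc}
The minimal separators of an $n$-vertex graph $G$ can be listed in time $n^{\Oh(1)}(\mu(G)+1)$.
\end{theorem}

\paragraph{Balanced separators.}
A set of vertices of an $n$-vertex graph $G$ is \emph{big} if it has more than $n/2$ elements, so any two big sets intersect.
A set $R$ is a \emph{balanced separator} if $G-R$ has no big component.

The next lemma is a slight variant of a result of Gartland and Lokshtanov~\cite{GL}; see also~\cite[Lemma~2.2]{Rz}.
We prove it by running the path argument of Gy\'arf\'as~\cite{Gy} along a breadth-first order, and then counting separators as for the creatures of Abrishami et al.~\cite{ACDTTV}.

\begin{lemma}\label{lem:dbs}
Let $\mu(G) < 2^k$ for an integer $k \geq 1$, and let $U \subseteq V(G)$.
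There is a set $D \subseteq U$ with $|D| \leq 2k+1$ such that $N[D]$ meets every big connected subset of $U$.
\end{lemma}
\begin{proof}
All big connected subsets of $U$ lie in one component of $G[U]$, so we may assume that $U$ is big and connected.
Pick $v_1 \in U$, and let $U_h$ be the set of vertices at distance $h$ from $v_1$ in $G[U]$.
List $U$ as $v_1,v_2,\ldots$ by nondecreasing distance from $v_1$.
Take the least $t$ such that $N[\{v_1,\ldots,v_t\}]$ meets every big connected subset of $U$.
If $t=1$, we are done.
Otherwise, let $P = \{v_1,\ldots,v_{t-1}\}$, let $B$ be the big component of $G[U \setminus N[P]]$, and let $Y = N(B) \cap U$.
Note that $Y \subseteq N(P)$.

Let $v_{t-1} \in U_j$, so that $P$ consists of $U_0,\ldots,U_{j-1}$ and a nonempty part of $U_j$.
Then $Y \subseteq U_j \cup U_{j+1}$, and for $h \in \{j,j+1\}$, each vertex of $Y \cap U_h$ has a neighbor in $P \cap U_{h-1}$.
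Let $D_h$ be a minimal subset of $P \cap U_{h-1}$ with $Y \cap U_h \subseteq N(D_h)$, and put $D = D_j \cup D_{j+1} \cup \{v_t\}$.
A big connected subset of $U$ avoiding $N[D]$ would meet $B$ and avoid $Y$, and hence lie in $B$.
It would therefore avoid $N[P \cup \{v_t\}]$, against the choice of $t$.

It remains to see that $|D_h| \leq k$.
This is clear for $h \leq 1$, so let $h \geq 2$ and $A = U_0 \cup \ldots \cup U_{h-2}$.
By minimality, each $d \in D_h$ has a neighbor $y_d \in Y \cap U_h$ that has no other neighbor in $D_h$; it has none in $A$ either.
For $Q \subseteq D_h$, the set $A \cup Q$ is connected, and it is anticomplete to $B$ because it lies in $P$.
By Observation~\ref{obs:sep}, some minimal separator $S_Q \subseteq N(A \cup Q)$ separates it from $B$.
If $d \in Q$, then $y_d$ is a common neighbor of $A \cup Q$ and $B$, so $y_d \in S_Q$.
If $d \notin Q$, then $y_d \notin N(A \cup Q)$, so $y_d \notin S_Q$.
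The sets $S_Q$ are thus distinct, and $2^{|D_h|} \leq \mu(G) < 2^k$.
\end{proof}

\paragraph{Moves.}
A set is \emph{basic} if it has one of the forms
\[
\{v\}, \qquad N(v), \qquad S, \qquad S \setminus N(v),
\]
where $v$ is a vertex and $S$ is a minimal separator of $G$.
A \emph{position} gives each vertex a nonempty set of \emph{candidate} colors; in the \emph{initial} position, every vertex has all three.
A vertex is \emph{fixed} if it has one candidate, and \emph{live} otherwise.
A \emph{move} is a pair $(T,i)$, where $T$ is a basic set and $i$ is a color.
Playing it deletes $i$ from the candidates of every live vertex of $T$, and leaves the fixed vertices alone.
In particular,
\begin{equation}\label{eq:two}
\text{once $(T,i)$ and $(T',i')$ with $i \neq i'$ have been played, all vertices of $T \cap T'$ are fixed.}
\end{equation}
For a sequence $\sigma$ of moves, $\Live(\sigma)$ is the set of live vertices after playing $\sigma$ from the initial position.

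Now let $\phi$ be a proper $3$-coloring of $G$.
The \emph{color} of a vertex always means its color in $\phi$.
A move $(T,i)$ is \emph{safe} in a position if no live vertex of $T$ has color $i$.
A sequence is \emph{safe} if, starting from the initial position, each of its moves is safe when played.
Safe moves never delete $\phi(v)$ from the candidates of $v$.
Safe sequences found independently of each other can be concatenated.

\begin{observation}\label{obs:concat}
If $\sigma$ and $\tau$ are safe, then $\sigma\tau$ is safe and $\Live(\sigma\tau) \subseteq \Live(\sigma) \cap \Live(\tau)$.
\end{observation}
\begin{proof}
Clearly $\Live(\sigma\tau) \subseteq \Live(\sigma)$.
Play $\tau$ twice in parallel: first from the initial position, and second from the position reached by $\sigma$.
We show by induction that the second play is safe, and that the candidates of each vertex in it are among its candidates in the first play.
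Consider the next move $(T,i)$.
Vertices live in the second play are live in the first, so the move is safe in both.
If $v$ loses $i$ in the first play, then $v \in T$ and $\phi(v) \neq i$.
In the second play, either $v$ is live and $i$ is deleted, or its only candidate is $\phi(v)$.
So the inclusion persists.
\end{proof}

\section{Separating two vertices}

Throughout this section, $G$ is an $n$-vertex graph with a proper $3$-coloring $\phi$.
A path is \emph{live} if all its internal vertices are live.
Our goal is the following statement.

\begin{theorem}\label{thm:cut}
Let $u$ and $v$ be distinct nonadjacent vertices whose common neighbors, if any, all have the same color.
There is a safe sequence of at most $3\log n + 8$ moves after which no $u$-$v$-path is live.
\end{theorem}

We grow connected sets around $u$ and $v$ by alternating two operations.
One raises their distance from $3$ to $4$.
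The other gives this gain back, and in return halves the region between the sets.

\subsection{Increasing the distance}

\begin{lemma}\label{lem:distance}
Consider any position.
Let $A$ and $B$ be anticomplete connected sets, and let $J$ be a set of colors none of which is the color of a live common neighbor of $A$ and $B$.
There are $|J|$ safe moves after which every live $A$-$B$-path has at least $|J|$ internal vertices.
\end{lemma}
\begin{proof}
For $i \in J$, let $I_i$ be the set of vertices of color $i$ that are live in the given position.
No $A$-$B$-path has all its internal vertices in $I_i$: as $I_i$ is independent, such a path would be an edge or would pass through a common neighbor in $I_i$.
Thus $V(G) \setminus (A \cup B \cup I_i)$ separates $A$ from $B$, and by Observation~\ref{obs:sep}, so does a minimal separator $S_i$ disjoint from $I_i$.
The moves $(S_i,i)$ for $i \in J$ are safe.
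Every $A$-$B$-path has an internal vertex in each $S_i$.
If the path is live after these moves, then these vertices are distinct by~\eqref{eq:two}.
\end{proof}

\subsection{Halving the zone}

Let $A$ and $B$ be anticomplete connected sets in a graph $H$.
Their \emph{zone} $Z_H(A,B)$ is the intersection of two components: that of $H - N_H[B]$ containing $A$, and that of $H - N_H[A]$ containing $B$.
Both components can only shrink if we delete vertices outside $A \cup B$, or if we enlarge $A$ and $B$ while keeping them connected and anticomplete.
Hence the same holds for the zone.

\begin{lemma}\label{lem:halving}
Let $A$ and $B$ be connected sets in a graph $H$ with $4 \leq \dist_H(A,B) < \infty$.
Then $Z_H(A,B) \neq \emptyset$, and there are connected sets $A' \supseteq A$ and $B' \supseteq B$ in $H$ such that $\dist_H(A',B') \geq 3$ and $|Z_H(A',B')| \leq |Z_H(A,B)|/2$.
\end{lemma}
\begin{proof}
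Take the third vertex of a shortest $A$-$B$-path.
The part of the path up to this vertex avoids $N_H[B]$, and the part from it onwards avoids $N_H[A]$.
So the vertex lies in the zone.

Let $A^+ = N_H[A]$, and let $B^+$ be the component of $H - N_H[A^+]$ containing $B$.
Each of the pairs $(A^+,B)$ and $(A,B^+)$ consists of connected sets at distance at least $3$, and has its zone inside $Z_H(A,B)$.
By definition, $Z_H(A^+,B)$ is contained in $B^+$, while $Z_H(A,B^+)$ avoids $B^+$.
The two zones are disjoint, so the pair with the smaller one is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We maintain anticomplete connected sets $A \ni u$ and $B \ni v$, starting with $\{u\}$ and $\{v\}$.
At any moment, let $H$ be the subgraph of $G$ induced by $A$, $B$, and the live vertices.
The $A$-$B$-paths of $H$ are exactly the live $A$-$B$-paths of $G$.
Two colors are absent from the common neighbors of $u$ and $v$, so by Lemma~\ref{lem:distance}, two safe moves give $\dist_H(A,B) \geq 3$.

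We continue in rounds, each beginning with $\dist_H(A,B) \geq 3$.
As $A$ and $B$ have no live common neighbor, Lemma~\ref{lem:distance} provides three safe moves that give $\dist_H(A,B) \geq 4$.
If the distance is infinite, then no $u$-$v$-path is live, and we stop.
Otherwise, we replace $(A,B)$ with the pair from Lemma~\ref{lem:halving}; this does not change $H$.

The zone never grows.
It is nonempty just before each replacement, and the replacement at least halves it.
So there are at most $\log n + 1$ replacements, at most $\log n + 2$ rounds, and at most $3 \log n + 8$ moves.
\end{proof}

\section{Proof of the main theorem}

We prove a bound that is valid for all graphs.

\begin{theorem}\label{thm:general}
Let $k \geq 1$ be an integer.
On graphs with $n \geq 2$ vertices and fewer than $2^k$ minimal separators, \lcol can be solved in time $n^{\Oh(k(k+\log n)\log n)}$.
\end{theorem}

Taking $k = \Oh(\log n)$ gives time $n^{\Oh(\log^3 n)}$ for tame classes.
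Taking $k = \Oh(\log^a n)$ with $a \geq 1$ gives time $n^{\Oh(\log^{2a+1} n)}$ for quasitame ones.
Thus Theorem~\ref{thm:main} follows.
For every $k$, the bound is also within the bound $n^{\Oh(k^2\log^3 n)}$ of~\cite[Theorem~4.1]{Rz}.

The algorithm rests on a combinatorial statement in which the lists play no role.

\begin{lemma}\label{lem:main}
Let $G$ be an $n$-vertex graph with $\mu(G) < 2^k$, where $k \geq 1$ is an integer, and let $\ell = 3\log n + 8$.
For every proper $3$-coloring of $G$, there is a safe sequence of at most $12 + (2k+1)\ell$ moves after which the fixed vertices form a balanced separator.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general} assuming Lemma~\ref{lem:main}]
Let $(G,L)$ be the instance; one-vertex instances are trivial.
We list the minimal separators using Theorem~\ref{thm:bbc}, which also gives the least valid $k$.
Then we play every sequence of at most $12 + (2k+1)\ell$ moves from the initial position.
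For each sequence, let $R$ be the set of fixed vertices, and let $\psi$ color each of them with its only candidate.
We skip the sequence unless $R$ is a balanced separator and $\psi$ is a proper coloring of $G[R]$ from the lists $L$.
Otherwise, we delete from the list of each vertex outside $R$ the colors that $\psi$ uses on its neighbors, and solve each component of $G-R$ recursively.
We accept if, for some sequence, all these calls accept.

If we accept, then $\psi$ and the colorings of the components combine into a solution.
Conversely, given a solution $\phi$, the sequence from Lemma~\ref{lem:main} yields $\psi = \phi|_R$, and the restrictions of $\phi$ solve all recursive instances.

There are at most $2n + (n+1)\mu(G) \leq 2n \cdot 2^k$ basic sets, so the number of sequences is $(6n \cdot 2^k)^{\Oh(k \log n)} = n^{\Oh(k(k+\log n))}$.
Each leads to at most $n$ recursive calls on at most $n/2$ vertices.
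By Observation~\ref{obs:sep}, the graphs in these calls again have fewer than $2^k$ minimal separators.
As the recursion has depth at most $\log n$, the bound follows.
\end{proof}

To prove Lemma~\ref{lem:main}, we need one more graph-theoretic fact.
It deals with sets in which Theorem~\ref{thm:cut} applies to no pair.

\begin{lemma}\label{lem:cover}
Let $X$ and $I$ be disjoint independent sets in $G$ such that any two distinct vertices of $X$ have a common neighbor in $I$.
Then $X$ is covered by at most two basic sets, each disjoint from $I$.
\end{lemma}
\begin{proof}
Singletons are basic, so assume that $|X| \geq 2$.
Choose distinct $u,v \in X$ for which $W = N(u) \cap N(v) \cap I$ is smallest, and pick $x \in W$.
Let
\[
A = \{u\} \cup \bigl((N(u) \cap I) \setminus W\bigr)
\qquad\text{and}\qquad
B = \{v\} \cup \bigl((N(v) \cap I) \setminus W\bigr).
\]
These sets are connected, and they are anticomplete because $X$ and $I$ are independent and $W$ was left out.
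By Observation~\ref{obs:sep}, some minimal separator $S \subseteq N(A)$ separates them.
We have $S \cap I \subseteq N(A) \cap I = W \subseteq N(u)$ and $x \in I$.
Hence the basic sets $S \setminus N(u)$ and $N(x)$ are both disjoint from $I$.

Let $w \in X \setminus N(x)$; then $w \notin \{u,v\}$.
The vertices $u$ and $w$ have at least $|W|$ common neighbors in $I$, and $x$ is not among them.
So one of these common neighbors lies outside $W$, which means that $w$ has a neighbor in $A$.
Symmetrically, $w$ has a neighbor in $B$, and therefore $w \in S$.
As $X$ is independent, $w \in S \setminus N(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Call a vertex $v$ \emph{removable} if there is a safe sequence $\sigma_v$ of at most $\ell$ moves such that no big connected subset of $\Live(\sigma_v)$ meets $N[v]$.
Let $X_c$ be the set of non-removable vertices of color $c$.

\begin{claim}\label{cl:common}
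If $i \neq c$, then any two distinct vertices $u,v \in X_c$ have a common neighbor of color $i$.
\end{claim}
\begin{claimproof}
Otherwise, all common neighbors of $u$ and $v$ have the third color.
The two vertices are nonadjacent, so Theorem~\ref{thm:cut} gives a safe sequence $\sigma$ of at most $\ell$ moves after which no $u$-$v$-path is live.
As neither vertex is removable, $\Live(\sigma)$ has a big connected subset meeting $N[u]$, and one meeting $N[v]$.
These two subsets intersect, so together with $u$ and $v$ they contain a live $u$-$v$-path, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:twelve}
There is a safe sequence $\sigma_0$ of at most $12$ moves such that all vertices of $\Live(\sigma_0)$ are removable.
\end{claim}
\begin{claimproof}
Consider each of the six ordered pairs $(c,i)$ of distinct colors.
By Claim~\ref{cl:common} and Lemma~\ref{lem:cover}, the set $X_c$ is covered by at most two basic sets $T$ with no vertex of color $i$.
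We play $(T,i)$ for each of them; such a move is safe in any position.
Every non-removable vertex lies in the sets of two moves with different colors, so it ends up fixed by~\eqref{eq:two}.
\end{claimproof}

Apply Lemma~\ref{lem:dbs} to $U = \Live(\sigma_0)$, obtaining a set $D$ of at most $2k+1$ vertices, all removable.
Let $\sigma$ be $\sigma_0$ followed by the sequences $\sigma_d$ for $d \in D$.
It has at most $12 + (2k+1)\ell$ moves.
By Observation~\ref{obs:concat}, it is safe, and $\Live(\sigma)$ is contained in $\Live(\sigma_0)$ and in each $\Live(\sigma_d)$.
A big connected subset of $\Live(\sigma)$ would meet $N[d]$ for some $d \in D$ by the choice of $D$, and this contradicts the choice of $\sigma_d$.
So no such subset exists, and the fixed vertices form a balanced separator.
\end{proof}

\section{Conclusion}

Since Lemma~\ref{lem:main} captures every proper coloring, the same recursion finds a cheapest list coloring when each vertex has a cost for each color.
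Whether \lcol is polynomial on all tame classes, as asked in~\cite{Rz}, remains open.

A more modest goal suggests itself.
In the proof of Lemma~\ref{lem:main}, the number of minimal separators enters only through the size of $D$.

\begin{question}
Does Lemma~\ref{lem:main} hold in all graphs with $\Oh(\log n)$ moves?
\end{question}

A positive answer would give running time $n^{\Oh(\log^2 n)}$ on tame classes.

\end{document}
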